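\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\renewcommand\P{\mathbb P}
\newcommand\cL{\mathcal L}
\newcommand\cW{\mathcal W}
\newcommand\cO{\mathcal O}
\newcommand\sA{\mathsf A}
\newcommand\sB{\mathsf B}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Spin}{Spin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[$p$-curvature and the Hodge filtration]{The $p$-curvature of hypergeometric operators and the converse to Katz's nilpotence theorem}
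\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Katz, the $p$-curvature $\psi_p$ of a Gauss--Manin connection of weight $w$ satisfies $\psi_p^{w+1}=0$ for almost all $p$. For $w=0$ the converse is Grothendieck's conjecture. We show that for hypergeometric equations the Hodge-theoretic converse holds in every weight. In particular, an irreducible hypergeometric equation with rational parameters occurs in $H^1$ of a family of abelian varieties if and only if $\psi_p^2=0$ for almost all $p$. This follows from a combinatorial rule giving the conjugacy class of the $p$-curvature of any generalized hypergeometric operator in characteristic $p$. The same rule shows that for general connections the converse is false in every weight $w\ge1$.
\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a connection on a smooth curve over a number field, and let $\psi_p$ be the $p$-curvature of its reduction at a prime of residue characteristic $p$. If $V$ is a direct summand of the $w$-th de Rham cohomology of a smooth projective family, then $\psi_p^{w+1}=0$ for almost all primes. More precisely, the exponent of nilpotence is at most the number of non-zero Hodge numbers~\cite[Thm.~10.0]{Katz70}. One may ask whether the $p$-curvature detects the weight.

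\begin{question*}
Suppose that $V$ is irreducible and that $\psi_p^{w+1}=0$ for almost all primes. Is the local system of $V$ a complex direct summand of a polarizable integral variation of Hodge structures with types in $\{(w,0),\ldots,(0,w)\}$?
\end{question*}

For $w=0$ this is Grothendieck's conjecture for irreducible connections. For $w=1$ it asks whether the equation $\psi_p^2=0$ characterizes the factors of Picard--Fuchs equations of abelian integrals.

Earlier work concerns mainly the case $w=0$. Katz proved it for Gauss--Manin connections and for the Gauss hypergeometric equation~\cite{Katz72}. For generalized hypergeometric equations it is contained in~\cite{BH} and~\cite{KatzESDE}, and for rigid local systems in~\cite{KatzRigid}; see~\cite{EG} for a recent extension. Less is known when $\psi_p\ne0$. Mori and Wakabayashi~\cite{MW} give the dimension of the space of solutions of a hypergeometric equation in characteristic $p$, which amounts to the number of nilpotent Jordan blocks of $\psi_p$. Dettweiler and Reiter~\cite{DR} bound the change of the exponent of nilpotence under middle convolution. For a given operator and a given prime the Jordan form can be found by computer~\cite{Ising,BCS16}. We know of no earlier formula for the sizes of the blocks in arbitrary rank, and of no treatment of the Question for $w\ge1$.

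Put $D=z\,d/dz$ and consider the hypergeometric operator
\begin{equation}\label{eq:H}
    H=\prod_{i=1}^n(D-\alpha_i)-z\prod_{j=1}^m(D-\beta_j).
\end{equation}
When $\psi_p$ is nilpotent, our formula is the following.

\begin{theorem*}
Let $n=m$ and $\alpha_i,\beta_j\in\F_p$. Go once around $\Z/p\Z$, and at each residue write a letter $\sA$ for every $\alpha_i$ equal to it, followed by a letter $\sB$ for every $\beta_j$ equal to it. In the resulting cyclic word erase all subwords $\sA\sB$ simultaneously, and repeat. Then the number of Jordan blocks of size at least $j$ in the $p$-curvature of $H$ equals the number of subwords erased in the $j$-th round.
\end{theorem*}

This is a special case of Theorem~\ref{th:Jordan}, which allows arbitrary parameters, including confluent and reducible operators. Comparing it with Fedorov's formula for hypergeometric Hodge numbers~\cite{Fedorov}, we find that the exponent of nilpotence \emph{equals} the number of non-zero Hodge numbers of a Galois conjugate depending on $p$ (Theorem~\ref{th:exponent}). This answers the Question affirmatively for hypergeometric equations and all $w$ (Theorem~\ref{th:converse}).

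The Jordan type also shows that the answer is negative in general. We construct irreducible summands of Gauss--Manin connections with $\psi_p^2=0$ and arbitrarily long Hodge filtration. We also construct connections with $\psi_p^2=0$ that lie outside the whole tensor category generated by abelian schemes (Theorem~\ref{th:counter}). Thus the Question is settled for every $w\ge1$. We prove nothing new about the case $w=0$.

\section{Main results}

\subsection{Cyclic words}\label{sect:words}
Let $W$ be a cyclic word in the letters $\sA$ and $\sB$. Let $W'$ be obtained by erasing all subwords $\sA\sB$ of $W$ simultaneously. We write $\nu_1(W)$ for the number of these subwords and put $\nu_{j+1}(W):=\nu_j(W')$. If
\[
    W=\sA^{a_1}\sB^{b_1}\cdots\sA^{a_s}\sB^{b_s},\qquad a_i,b_i\ge1,
\]
then $\nu_1(W)=s$, and $W'$ is obtained by lowering every exponent by one.

Suppose that the two letters occur equally often. Reading $\sA$ as a step up and $\sB$ as a step down gives a closed walk on $\Z$, the \emph{zigzag} of $W$. We denote by $\osc(W)$ the difference between its maximum and its minimum.

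\begin{lemma}\label{lm:osc}
If the two letters occur equally often, then $\nu_j(W)\ne0$ exactly for $j\le\osc(W)$.
\end{lemma}
\begin{proof}
Let $W$ be non-empty. Passing to $W'$ removes the local maxima of the zigzag and keeps the heights of the other vertices. This lowers the maximum by one and preserves the minimum, so $\osc(W')=\osc(W)-1$. Since $\nu_1(W)\ne0$, the claim follows by induction.
\end{proof}

\subsection{The conjugacy class of the $p$-curvature}
Let $k$ be an algebraically closed field of characteristic $p$. Let $H$ be given by~\eqref{eq:H}, with arbitrary $\alpha_i,\beta_j\in k$ and $(n,m)\ne(0,0)$. The differential module
\[
    M:=k(z)[D]\big/k(z)[D]H
\]
has dimension $\max(n,m)$ over $k(z)$. Its \emph{$p$-curvature} is the $k(z)$-linear operator given by the central element
\[
    \psi:=D^p-D=z^p(d/dz)^p.
\]

For $x\in k$, let $a(x)$ be the number of $\alpha_i$ equal to $x$, and let $b(x)$ be the number of $\beta_j$ equal to $x$. For $c\in k$ define the cyclic word
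\[
    W(c):=\sA^{a(c)}\sB^{b(c)}\,\sA^{a(c+1)}\sB^{b(c+1)}\cdots\sA^{a(c+p-1)}\sB^{b(c+p-1)}.
\]
It depends only on $c+\F_p$, that is, on $\wp(c):=c^p-c$. Finally, set
\[
    \mathbf P(T):=\prod_i(T-\wp(\alpha_i)),\quad
    \mathbf Q(T):=\prod_j(T-\wp(\beta_j)),\quad
    \chi:=\frac{\mathbf P-z^p\,\mathbf Q}{\gcd(\mathbf P,\mathbf Q)}.
\]

\begin{theorem}\label{th:Jordan}
{\rm(a)} For $c\in k$ and $j\ge1$, the number of Jordan blocks of $\psi$ with eigenvalue $\wp(c)$ and size at least $j$ is $\nu_j(W(c))$.

{\rm(b)} The sum of the generalized eigenspaces with eigenvalues in $k$ has a $\psi$-stable complement isomorphic to $k(z)[T]/(\chi)$, where $\psi$ acts as $T$.
\end{theorem}

The proof is in Section~\ref{sect:Jordan}. As $\wp$ is surjective, the theorem determines $\psi$ up to conjugacy. If $n=m$ and all parameters lie in $\F_p$, then $\chi=1-z^p$ has degree zero in $T$, and we obtain the theorem of the introduction.

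\subsection{The exponent of nilpotence and Hodge numbers}
We write CPVHS for a complex polarizable variation of Hodge structures on a smooth connected complex algebraic curve. Its \emph{length} is
\[
    1+\max\{a:h^a\ne0\}-\min\{a:h^a\ne0\},
\]
where $h^a$ are the Hodge numbers. We need a result of Deligne~\cite[1.12, Prop.~1.13]{Deligne87}.

\begin{proposition}\label{pr:Deligne}
Every CPVHS is a direct sum of variations whose local systems are irreducible. On an irreducible local system the Hodge decomposition of a CPVHS is unique up to a shift of indices.
\end{proposition}

Hence an irreducible summand of the local system of a CPVHS has a well-defined length, which is at most the length of the ambient variation.

Assume now that $n=m=h$, that $\alpha_i,\beta_j\in\Q$, and that $\alpha_i-\beta_j\notin\Z$ for all $i,j$. Then~\eqref{eq:H} defines an irreducible connection $V(\alpha,\beta)$ on $\P^1-\{0,1,\infty\}$. Its local system $\cL(\alpha,\beta)$ depends only on the parameters modulo $\Z$; see~\cite[\S\S2--3]{BH}. Let $W(\alpha,\beta)$ be the cyclic word obtained by going around $\R/\Z$ and writing $\sA$ at each $\alpha_i$ and $\sB$ at each $\beta_j$. The next statement is due to Fedorov~\cite[Thm.~1]{Fedorov}.

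\begin{proposition}\label{pr:Fedorov}
The local system $\cL(\alpha,\beta)$ underlies a CPVHS. If the parameters are taken in $[0,1)$ and in non-decreasing order, then, after a shift, $h^a$ is the number of $l\in\{1,\ldots,h\}$ with $\#\{i:\alpha_i<\beta_l\}-l=a$.
\end{proposition}

In other words, $h^a$ counts the steps from $a+1$ to $a$ in the zigzag of $W(\alpha,\beta)$. Therefore the non-zero Hodge numbers are consecutive, and
\begin{equation}\label{eq:length}
    \text{the length of }\cL(\alpha,\beta)\text{ equals }\osc W(\alpha,\beta).
\end{equation}

Let $N\ge3$ be a common denominator of the parameters. We call a prime $p$ \emph{large} if $p>2N\max(1,|\alpha_i|,|\beta_j|)$. For such $p$, let $\psi_p$ be the $p$-curvature of the reduction of~\eqref{eq:H}.

\begin{theorem}\label{th:exponent}
Let $p$ be large, and let $r\in\Z$ satisfy $rp\equiv-1\pmod N$. Then $\psi_p$ is nilpotent and has $\nu_j(W(r\alpha,r\beta))$ Jordan blocks of size at least $j$. The least $e$ with $\psi_p^e=0$ equals the number of non-zero Hodge numbers of $\cL(r\alpha,r\beta)$.
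\end{theorem}
\begin{proof}
For a parameter $\gamma$, put $x(\gamma):=\gamma+p\{r\gamma\}$, where the braces denote the fractional part. This is an integer because $N$ divides $1+rp$. It is congruent to $\gamma$ modulo $p$, and
\[
    x(\gamma)/p\equiv r\gamma+\gamma/p\pmod\Z,\qquad|\gamma/p|<1/(2N).
\]
The points $r\gamma$ lie in $\frac1N\Z/\Z$, and no $r\alpha_i$ coincides with an $r\beta_j$. So the displacement by $\gamma/p$ does not change the cyclic word. Thus the word $W(0)$ of the reduced operator is $W(r\alpha,r\beta)$. Now apply Theorem~\ref{th:Jordan}, Lemma~\ref{lm:osc} and~\eqref{eq:length}.
\end{proof}

\begin{remark}
The Hodge numbers determine the largest block, but not the whole Jordan type. The words $\sA^2\sB^2\sA^2\sB^2$ and $\sA^2\sB\sA\sB^2\sA\sB$ both give Hodge numbers $(2,2)$. Their Jordan types are $(2,2)$ and $(2,1,1)$.
\end{remark}

\subsection{The converse to Katz's theorem for hypergeometric equations}
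We keep the assumptions of the previous subsection.

\begin{theorem}\label{th:converse}
For an integer $w\ge0$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\psi_p^{w+1}=0$ for almost all $p$.
\item[(b)] $\psi_p^{w+1}=0$ for one large prime in each class of $(\Z/N\Z)^\times$.
\item[(c)] $\osc W(r\alpha,r\beta)\le w+1$ for all $r$ prime to $N$.
\item[(d)] On some dense open subset of $\P^1_\C-\{0,1,\infty\}$, the local system $\cL(\alpha,\beta)$ is a direct summand of the complexification of a polarizable integral variation of Hodge structures with types in $\{(w,0),\ldots,(0,w)\}$.
\end{itemize}
If they hold, the variation in {\rm(d)} exists on all of $\P^1_\C-\{0,1,\infty\}$.
\end{theorem}

The proof is in Section~\ref{sect:converse}. The polarizable integral variations with types $(1,0)$ and $(0,1)$ are exactly the $R^1f_*\Z$ for abelian schemes $f$; see~\cite[4.4.3]{Deligne71}. This gives the following.

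\begin{corollary}\label{cor:abelian}
We have $\psi_p^2=0$ for almost all $p$ if and only if $\cL(\alpha,\beta)$ is a direct summand of $R^1f_*\C$ for an abelian scheme $f$ over $\P^1_\C-\{0,1,\infty\}$.
\end{corollary}

Here is an application to factorial ratios. Let $a_1,\ldots,a_s$ and $b_1,\ldots,b_{s+d}$ be positive integers with $d\ge1$ and $\sum a_i=\sum b_j$. Form the multisets $\{l/a_i:0\le l<a_i\}$ and $\{l/b_j:0\le l<b_j\}$, and cancel their common part to obtain $\alpha$ and $\beta$.

\begin{corollary}
Fix any large prime $p$. The numbers $\prod_i(a_it)!\big/\prod_j(b_jt)!$ are integers for all integers $t\ge0$ if and only if $\psi_p^d=0$.
\end{corollary}
\begin{proof}
Modulo $\Z$, the multisets $\alpha$ and $\beta$ are stable under multiplication by any $r$ prime to $N$. Their zigzag has the same oscillation as $\varphi(x)=\sum\lfloor a_ix\rfloor-\sum\lfloor b_jx\rfloor$. Away from the jumps we have $\varphi(x)+\varphi(-x)=d$. By Theorem~\ref{th:exponent}, the exponent of nilpotence of $\psi_p$ is therefore $d-2\min\varphi$. This is at most $d$ exactly when $\varphi\ge0$, which is Landau's criterion for integrality~\cite{Landau}.
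\end{proof}

For $d=1$ this is a form of Rodriguez Villegas's theorem relating integrality to algebraicity. The relation between integrality and Hodge weight for general $d$ is in~\cite{RV}.

\subsection{Failure of the converse for general connections}
The \emph{tensor category generated} by a local system consists of the local systems obtained from it by direct sums, tensor products, duals and subquotients.

\begin{theorem}\label{th:counter}
Let $g\ge2$.

{\rm(a)} There is an absolutely irreducible connection on $\P^1_\Q-\{0,1,\infty\}$ with $\psi_p^2=0$ for almost all $p$, whose local system is a direct summand of the cohomology of a smooth projective family and has length $g+1$.

{\rm(b)} There are a smooth curve $X$ over a number field and an absolutely irreducible connection $S$ of rank $2^g$ on $X$, with $\psi_p^2=0$ for almost all primes, that have the following property. For every non-constant map $Y\to X_\C$ of smooth connected curves and every abelian scheme $f$ over $Y$, the pullback of the local system of $S$ does not belong to the tensor category generated by $R^1f_*\C$.
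\end{theorem}

The proof is in Section~\ref{sect:counter}. By Proposition~\ref{pr:Deligne}, part~(a) with $g=w+1$ gives a negative answer to the Question for each $w\ge1$.

\section{Cyclic presentations over a discrete valuation ring}
Let $\cO$ be a discrete valuation ring with uniformizer $\eps$ and valuation $v$. Let $s\ge1$, and let $x_i,y_i$, for $i\in\Z/s\Z$, be non-zero elements of $\cO$. Consider the module $C$ with generators $e_i$ and relations
\begin{equation}\label{eq:cyclic}
    x_ie_i+y_ie_{i+1}=0,\qquad i\in\Z/s\Z.
\end{equation}
For $s=1$ the single relation is $(x_0+y_0)e_0=0$. To this presentation we attach the cyclic word
\[
    W=\sA^{v(x_{s-1})}\sB^{v(y_{s-2})}\sA^{v(x_{s-2})}\cdots\sB^{v(y_0)}\sA^{v(x_0)}\sB^{v(y_{s-1})}.
\]
Thus we read the cyclic sequence $x_0,y_0,x_1,y_1,\ldots$ backwards. We say that the presentation has \emph{no cancellation} if the determinant of its matrix has valuation $\min\bigl(\sum v(x_i),\sum v(y_i)\bigr)$.

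\begin{proposition}\label{pr:cyclic}
If there is no cancellation, then for all $j\ge1$
\[
    \dim_{\cO/\eps}\eps^{j-1}C/\eps^jC=\nu_j(W).
\]
\end{proposition}
\begin{proof}
We use induction on the sum of $s$ and the number of letters of $W$.

If $s=1$, then $C\simeq\cO/\eps^l$ with $l=\min(v(x_0),v(y_0))$, and $W=\sA^{v(x_0)}\sB^{v(y_0)}$. Both sides equal $1$ for $j\le l$ and $0$ for $j>l$.

Let $s\ge2$, and suppose that some $y_i$ is a unit. The $i$-th relation gives $e_{i+1}=-y_i^{-1}x_ie_i$. Remove this relation and the generator $e_{i+1}$. The next relation becomes
\[
    (-y_i^{-1}x_ix_{i+1})\,e_i+y_{i+1}e_{i+2}=0.
\]
We obtain a presentation of $C$ of the form~\eqref{eq:cyclic} with $s-1$ generators. It has the same word, and its determinant differs from the old one by a unit. So the induction hypothesis applies. If some $x_i$ is a unit, we eliminate $e_i$ in the same way, which replaces $y_{i-1}$ and $y_i$ by $-x_i^{-1}y_{i-1}y_i$.

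Finally, suppose that no $x_i$ or $y_i$ is a unit. Then $C/\eps C$ has dimension $s=\nu_1(W)$. The matrix of the presentation is $\eps Z$ for a matrix $Z$ over $\cO$, and
\[
    \eps C=\eps\cO^s/\eps Z\cO^s\simeq\cO^s/Z\cO^s.
\]
The presentation $Z$ has the form~\eqref{eq:cyclic}, and its word is $W'$. The valuation of the determinant and the two sums $\sum v(x_i)$, $\sum v(y_i)$ all drop by $s$, so $Z$ has no cancellation. The induction hypothesis for $\eps C$ gives the claim for $j\ge2$.
\end{proof}

\begin{remark}
The operation $W\mapsto W'$ is the ``10-elimination'' that computes the conserved quantities of the periodic box-ball system~\cite{YYT}. In that language, the sizes of the Jordan blocks are the lengths of the solitons. A relation between box-ball dynamics and Smith forms of bidiagonal matrices was found by Kobayashi and Tsujimoto~\cite{KT}.
\end{remark}

\section{Proof of Theorem~\ref{th:Jordan}}\label{sect:Jordan}
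We regard $M$ as a module over the polynomial ring in $D$. Bostan, Caruso and Schost~\cite{BCS14} use this exchange of the roles of $z$ and $D$ to compute characteristic polynomials of $p$-curvatures.

\subsection{A presentation of $M$}
Put $u=z^p$ and $K=k(u)$, and write $H=P(D)-zQ(D)$. The ring $k(z)[D]$ is a free left $K[D]$-module with basis $e_i=z^i$, where $0\le i<p$. The left ideal generated by $H$ is spanned over $K[D]$ by the elements $z^iH$. Since $zD=(D-1)z$, these are
\begin{equation}\label{eq:relations}
    P(D-i)\,e_i-Q(D-i-1)\,e_{i+1},\qquad0\le i<p,
\end{equation}
where $e_p:=ue_0$. Thus~\eqref{eq:relations} is a presentation of $M$ over $K[D]$. For $\gamma\in k$ we have
\begin{equation}\label{eq:norm}
    \prod_{i\in\F_p}(D-i-\gamma)=\psi-\wp(\gamma).
\end{equation}
Hence the determinant of the presentation is
\begin{equation}\label{eq:det}
    \prod_{i\in\F_p}P(D-i)-u\prod_{i\in\F_p}Q(D-i)=\mathbf P(\psi)-u\,\mathbf Q(\psi).
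\end{equation}

\subsection{Eigenvalues in $k$}
Fix $c\in k$. Let $\cO$ be the localization of $K[D]$ at $\eps=D-c$, and put $M_c:=\cO\otimes_{K[D]}M$. This is the generalized $c$-eigenspace of the $K$-linear operator $D$ on $M$. By~\eqref{eq:relations}, it has a presentation of the form~\eqref{eq:cyclic} with $s=p$ and
\[
    v(x_i)=a(c-i),\qquad v(y_i)=b(c-i-1).
\]
The valuations of $x_0,y_0,x_1,y_1,\ldots$ are $a(c),b(c-1),a(c-1),b(c-2),\ldots$. Reading them backwards gives the word $W(c)$.

The two products on the left of~\eqref{eq:det} have coefficients in $k$, and $u\notin k$. So their lowest terms in $\eps$ cannot cancel, and Proposition~\ref{pr:cyclic} applies. It shows that the kernel of $\eps^j$ on $M_c$ has dimension $\sum_{l\le j}\nu_l(W(c))$ over $K$.

By~\eqref{eq:norm}, the generalized $\wp(c)$-eigenspace of $\psi$ is $\bigoplus_{i\in\F_p}M_{c+i}$. On $M_{c+i}$ the operator $\psi-\wp(c)$ is a unit times $D-c-i$. Moreover $W(c+i)=W(c)$. Therefore
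\[
    \dim_K\Ker(\psi-\wp(c))^j=p\sum_{l\le j}\nu_l(W(c)).
\]
This kernel is a vector space over $k(z)$, and $[k(z):K]=p$. Part~(a) follows.

\subsection{The remaining eigenvalues}
The polynomial $\chi$ is linear in $u$, and its two coefficients are coprime in $k[T]$. So it has no root in $k$. It is either of degree zero in $T$ or irreducible in $K[T]$, by Gauss's lemma.

Since~\eqref{eq:det} annihilates $M$, the subspace $M':=\Ker\chi(\psi)$ is a complement to the generalized eigenspaces considered above. It is stable under $D$. By~\eqref{eq:det}, its dimension over $K$ is the degree of $\chi(D^p-D)$ in $D$. Thus its dimension over $k(z)$ is $\deg\chi$.

Suppose that $M'\ne0$, and let $\mu\in k(z)[T]$ be the monic minimal polynomial of $\psi$ on $M'$. Take the commutator of $D$ with the identity $\mu(\psi)=0$. We see that applying $D$ to the coefficients of $\mu$ gives a polynomial of smaller degree that annihilates $\psi$. This polynomial is zero, so $\mu\in K[T]$. As $\mu$ divides the irreducible polynomial $\chi$, the two are proportional. Hence $M'\simeq k(z)[T]/(\chi)$, which proves~(b).\qed

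\section{Proof of Theorem~\ref{th:converse}}\label{sect:converse}
Conditions (a), (b) and (c) are equivalent by Theorem~\ref{th:exponent}, formula~\eqref{eq:length}, and Dirichlet's theorem on primes in progressions.

Let $E=\Q(\zeta_N)\subset\C$. This is a CM field, as $N\ge3$. By Levelt's theorem~\cite[Thm.~3.5]{BH}, in a suitable basis the monodromy is generated by two companion matrices, which are determined by the eigenvalues at $0$ and $\infty$. These matrices lie in $\mathrm{GL}_h(\Z[\zeta_N])$. We obtain a local system $\cW$ of free $\Z[\zeta_N]$-modules on $\P^1_\C-\{0,1,\infty\}$ with
\[
    \cW\otimes_\Z\C=\bigoplus_{r\in(\Z/N\Z)^\times}\cL_r,\qquad\cL_r\simeq\cL(r\alpha,r\beta),\qquad\overline{\cL_r}=\cL_{-r}.
\]
The $\cL_r$ are the conjugates of $\cL(\alpha,\beta)$ under automorphisms of $\C$.

Assume~(d). The ambient local system is defined over $\Q$, so it contains every $\cL_r$ as a summand. Restriction to a dense open subset preserves irreducibility. By Proposition~\ref{pr:Deligne}, each $\cL_r$ has length at most $w+1$, and~\eqref{eq:length} gives~(c).

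Assume~(c). Choose a set $\Sigma$ of representatives for $(\Z/N\Z)^\times/\{\pm1\}$. For $r\in\Sigma$, shift the Hodge decomposition $\bigoplus_aH_r^a$ of $\cL_r$ so that it is concentrated in the degrees $0\le a\le w$. Let $Q_r$ be a polarization. Thus $Q_r$ is a flat hermitian form, the $H_r^a$ are orthogonal, and $(-1)^aQ_r$ is positive definite on $H_r^a$. Put
\[
    H_{-r}^a:=\overline{H_r^{w-a}},\qquad H^{a,w-a}:=\bigoplus_{r\in(\Z/N\Z)^\times}H_r^a.
\]
This is an integral variation of Hodge structures on $\cW$ with the required types. It remains to find a rational polarization.

Let $\mathcal B$ be the $\Q$-vector space of flat $(-1)^w$-symmetric $\Q$-bilinear forms $\Psi$ on $\cW\otimes\Q$ such that $\Psi(ex,y)=\Psi(x,\bar ey)$ for all $e\in E$. The complexification of a form in $\mathcal B\otimes\R$ pairs $\cL_r$ only with $\cL_{-r}$. Consequently the map
\[
    \Psi\longmapsto\Bigl((\sqrt{-1})^{-w}\,\Psi(x,\bar y)\big|_{\cL_r}\Bigr)_{r\in\Sigma}
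\]
identifies $\mathcal B\otimes\R$ with the product of the spaces of flat hermitian forms on the $\cL_r$, $r\in\Sigma$. By irreducibility, this product is $\prod_{r\in\Sigma}\R Q_r$. The forms corresponding to $\prod_{r\in\Sigma}\R_{>0}Q_r$ are real polarizations. They make up a non-empty open subset of $\mathcal B\otimes\R$, so one of them lies in $\mathcal B$. This proves~(d) and the last assertion of the theorem.\qed

\section{Proof of Theorem~\ref{th:counter}}\label{sect:counter}

\subsection{Hypergeometric equations with small $p$-curvature}
Put $l=2g-1$. For $e\in\{1,2\}$, let $V_e$ be the hypergeometric connection of rank $l+e$ with parameters
\[
    \alpha=\Bigl(\underbrace{0,\ldots,0}_e,\ 0,\frac1l,\ldots,\frac{l-1}l\Bigr),\qquad
    \beta=\Bigl(\underbrace{\tfrac12,\ldots,\tfrac12}_e,\ \frac1{2l},\frac3{2l},\ldots,\frac{2l-1}{2l}\Bigr).
\]

\begin{lemma}\label{lm:Ve}
{\rm(a)} For large $p$, the $p$-curvature of $V_e$ is nilpotent. It has one Jordan block of size $e+1$, and all its other blocks have size one.

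{\rm(b)} The Hodge numbers of $V_1$ are $(g,g)$, and those of $V_2$ are $(g,1,g)$.

{\rm(c)} The Zariski closures of the monodromy groups of $V_1$ and $V_2$ are $\mathrm{Sp}_{2g}$ and $\mathrm O_{2g+1}$, respectively.
\end{lemma}
\begin{proof}
Modulo $\Z$, both multisets are stable under $(\Z/2l\Z)^\times$. Since $l$ is odd, their word is
\[
    W=\sA^{e+1}(\sB\sA)^{g-1}\sB^{e+1}(\sA\sB)^{g-1}.
\]
We have $\nu_1(W)=2g-1$ and $W'=\sA^e\sB^e$. So~(a) follows from Theorem~\ref{th:exponent}, and~(b) from Proposition~\ref{pr:Fedorov}.

For~(c) we use two results of Beukers and Heckman. First, if an irreducible hypergeometric group of rank at least three with rational parameters is imprimitive, then either it is finite, or its parameters are invariant under a non-zero translation of $\R/\Z$; see~\cite[Thms.~5.3, 5.8]{BH}. Second, suppose that a primitive hypergeometric group is infinite modulo scalars and that both parameter multisets are stable under negation. Then its closure is the symplectic group if $\sum\beta_j-\sum\alpha_i\in\Z$, and the orthogonal group otherwise~\cite[Thm.~6.5]{BH}.

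In our case $0$ is the only repeated $\alpha_i$. This excludes invariance under a translation. It also makes the monodromy at $z=0$ non-semisimple, so the group is infinite modulo scalars. Finally, $\sum\beta_j-\sum\alpha_i=(e+1)/2$.
\end{proof}

The connections have regular singularities, so the invariant bilinear forms are given by horizontal forms with coefficients in $\C(z)$. Horizontality is a linear condition defined over $\Q$, and each form is unique up to a scalar. We may therefore take the coefficients in $\Q(z)$.

\subsection{Exterior powers}
Let $V\subset\bigwedge^gV_1$ be the kernel of the contraction with the symplectic form. This connection is defined over $\Q$, and it is absolutely irreducible by Lemma~\ref{lm:Ve}(c). By Lemma~\ref{lm:Ve}(a) and Corollary~\ref{cor:abelian}, the local system of $V_1$ is a summand of $R^1f_*\C$ for an abelian scheme $f$. Hence that of $V$ is a summand of $R^gf_*\C$.

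The contraction is surjective, and it maps the part of Hodge index $a$ onto the part of index $a-1$ of $\bigwedge^{g-2}V_1$. So the Hodge numbers of $V$ are
\[
    \binom ga^2-\binom g{a-1}\binom g{a+1}>0,\qquad0\le a\le g,
\]
and its length is $g+1$.

For large $p$, the $p$-curvature of $V_1$ has rank one and square zero. Write it as $x\mapsto\xi(x)y$, where $\xi$ is a linear form with $\xi(y)=0$. The $p$-curvature of $\bigwedge^gV_1$ is the induced derivation $\omega\mapsto y\wedge\iota_\xi\omega$. Its square is zero, because $y\wedge(\cdot)$ and $\iota_\xi$ anticommute and each has square zero. This proves part~(a).

\subsection{Spinors}
Choose a finite extension $F$ of $\Q(z)$ that contains $\sqrt{-1}$ and over which $V_2$ has an orthonormal basis. In this basis the connection is $D+\Theta$ with $\Theta\in\mathfrak{so}_{2g+1}(F)$. Let $X$ be a smooth curve with function field $F$, \'etale over $\P^1-\{0,1,\infty\}$, on which this basis is defined. We regard $X$ as a curve over the field of constants of $F$.

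Let $\rho$ be the spin representation of $\mathfrak{so}_{2g+1}$. It has dimension $2^g$ and is defined over $\Z[\frac12,\sqrt{-1}]$. For vectors $a,b$, write $a\wedge b$ for the operator $x\mapsto(b,x)a-(a,x)b$. Then $\rho(a\wedge b)$ is multiplication by $\frac14(ab-ba)$ in the Clifford algebra. We define $S$ to be the connection $D+\rho(\Theta)$.

By Jacobson's formula, the $p$-curvature $(D+\Theta)^p-(D+\Theta)$ is the sum of $\Theta^p$ and a universal Lie polynomial in $\Theta$ and its derivatives. For odd $p$, the map $\rho$ is the differential of a representation of the algebraic group $\Spin_{2g+1}$, so it respects brackets and $p$-th powers. Hence, for almost all primes, the $p$-curvature of $S$ is $\rho(\psi_p)$, where $\psi_p$ is the $p$-curvature of $V_2$.

By Lemma~\ref{lm:Ve}(a), the skew-symmetric operator $\psi_p$ has rank two. Thus $\psi_p=a\wedge b$ with $a,b$ linearly independent. Its determinant on the plane spanned by $a$ and $b$ is $(a,a)(b,b)-(a,b)^2$. This vanishes because $\psi_p$ is nilpotent. So the plane has a non-zero radical, and we may choose $a,b$ with $(a,a)=(a,b)=0$. Then
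\[
    \rho(\psi_p)^2=\tfrac14\,abab=-\tfrac14\,a^2b^2=0.
\]

The monodromy group of $S$ lies in $\Spin_{2g+1}$ and maps onto that of $V_2|_X$. By Lemma~\ref{lm:Ve}(c) it is Zariski dense, so $S$ is absolutely irreducible.

Now let $Y$ and $f$ be as in the theorem, and put $\cW=R^1f_*\C$. Let $\cL$ be the pullback to $Y$ of the local system of $V_2$. The fundamental group of $Y$ maps onto a subgroup of finite index in that of $\P^1_\C-\{0,1,\infty\}$. Hence the algebraic monodromy group of $\cL$ has Lie algebra $\mathfrak{so}_{2g+1}$, and $\bigwedge^2\cL$ is irreducible. By Lemma~\ref{lm:Ve}(b), the Hodge numbers of $\bigwedge^2\cL$ are
\[
    \Bigl(\tbinom g2,\ g,\ g^2,\ g,\ \tbinom g2\Bigr).
\]
Since $g\ge2$, its length is five.

Suppose that the pullback of $S$ belongs to the tensor category generated by $\cW$. Clifford multiplication embeds $V_2|_X$ horizontally into $\End S$, so $\cL$ belongs to this category too. Then the algebraic monodromy group of $\cW$ surjects onto that of $\cL$. Passing to Lie algebras, we see that $\mathfrak{so}(\cL)\simeq\bigwedge^2\cL$ is a subquotient of $\End\cW$. By Proposition~\ref{pr:Deligne} it is a direct summand, and its length is at most that of $\End\cW$, which is at most three. This contradiction proves part~(b).\qed

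\end{document}
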